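# Exponential mixing of perturbed harmonic networks: a short proof without Hörmander's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raquépas proved exponential mixing for $dX_t=AX_t\,dt+F(X_t)\,dt+B\,dW_t$ when $A$ is stable, $(A,B)$ satisfies the Kalman condition, $F$ is smooth, Lipschitz and of slow growth, and a Hörmander condition holds at one point. We give a short proof of a stronger theorem, in which $F$ need only be Lipschitz and $o(|x|)$, and no Hörmander condition is assumed. Once the Ornstein–Uhlenbeck bridge is frozen, $X_1$ is a Lipschitz function of a nondegenerate Gaussian vector in $\mathbb R^d$. This function is onto by Brouwer's theorem, and it expands volume by at most a constant factor. These two facts give the minorization in Harris' theorem directly.

## 1. The result and its context

Let $A$ be a $d\times d$ matrix, $B$ a $d\times n$ matrix, $W$ a Wiener process in $\mathbb R^n$, and $F:\mathbb R^d\to\mathbb R^d$ a globally Lipschitz map. Let $P_t(x,\cdot)$ be the law at time $t$ of the solution of

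$$
dX_t=AX_t\,dt+F(X_t)\,dt+B\,dW_t,\qquad X_0=x. \tag{1}
$$

We assume:

- **(D)** All eigenvalues of $A$ have strictly negative real part.
- **(K)** The columns of $B,AB,A^2B,\dots$ span $\mathbb R^d$.
- **(S)** $|F(x)|/|x|\to0$ as $|x|\to\infty$.

Put $V(x)=\int_0^\infty|e^{sA}x|^2\,ds$. We write $\sigma(f)=\int f\,d\sigma$, $P_tf(x)=\int f(y)P_t(x,dy)$ and $\sigma P_t=\int P_t(x,\cdot)\,\sigma(dx)$.

**Theorem 1.** *Under (D), (K) and (S), equation (1) has a unique invariant probability measure $\mu$. Moreover $\mu(V)<\infty$, and there are $c,C>0$ such that*

$$
|P_tf(x)-\mu(f)|\le C\,(1+V(x))\,e^{-ct} \tag{2}
$$

*for all $x\in\mathbb R^d$, all $t\ge0$ and all measurable $f$ with $|f|\le1+V$.*

### Previous results

Raquépas [10, Theorem 2.3] obtained exactly this conclusion for smooth, globally Lipschitz $F$, under (D), (K) and two further hypotheses:

- **(G)** $|F(x)|=O((1+|x|)^a)$ for some $0\le a<1/(2d_*)$, where the columns of $B,\dots,A^{d_*-1}B$ span $\mathbb R^d$.
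- **(H)** At some point, $\mathbb R^d$ is spanned by the columns of $B$ and the iterated Lie brackets formed from these columns and the drift $Ax+F(x)$.

Since (G) implies (S), Theorem 1 contains that theorem. For oscillator networks with nondegenerate interactions, much stronger anharmonicity is treated in [4], under different hypotheses.

The main work in [10] is a lower bound on transition probabilities, called a minorization. Following Shirikyan [11], it is obtained in two stages: steer the process near a distinguished point, then change variables near a control at which the endpoint map has surjective derivative. The later criteria of Nersesyan and Raquépas [9] for Poisson noise, and of Cheng [2] for switching diffusions, use the same two stages. I know of no proof of the theorem of [10] that avoids them.

### What is new

We prove the minorization in one stage, from (K) and (S) alone, without differentiating the endpoint map. This removes the following ingredients of [10]:

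- the small-time asymptotics of the controllability Gramian and the construction of approximate controls;
- the support theorem and the semicontinuity argument;
- Lie brackets, Krener's construction and solid controllability;
- the approximation of controls by finite-dimensional projections;
- Sard's theorem, the implicit function theorem and the Jacobian computation.

As a result, (H) and smoothness are dropped, and (G) is weakened to (S). Section 4 gives a smooth bounded $F$ to which Theorem 1 applies although (H) fails at every point.

Besides basic stochastic calculus, Grönwall's lemma and the contraction principle, we use two textbook facts. Here $\lambda$ is Lebesgue (outer) measure on $\mathbb R^d$.

- **Brouwer's theorem.** A continuous map of a closed ball of $\mathbb R^d$ into itself has a fixed point. This is also used in [10].
- **The Lipschitz volume bound** [6, §§2.2, 2.4]. If $\Phi:\mathbb R^d\to\mathbb R^d$ is $L$-Lipschitz, then $\lambda(\Phi(E))\le L^d\lambda(E)$ for all $E\subset\mathbb R^d$.

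The whole proof, including the form of Harris' theorem that we need, is in Sections 2 and 3.

### Credit for ideas

Fixed-point proofs of controllability for perturbed linear systems are classical; see Lukes [8] and Dauer [5]. Goldys and Maslowski [7] used the Ornstein–Uhlenbeck bridge to bound transition densities from below. They rely on Girsanov's theorem, which here would require $F$ to take values in the range of $B$. Cooperman, Iyer and Son [3, §5] used a degree argument for Lipschitz maps, akin to Lemma 2, to show that a small set coming from a submersion is stable under perturbation. The observation here is that (K) and (S) make such an argument work on a large ball, with no local nondegeneracy assumption.

Section 3 is not new. The Lyapunov function is that of [10], and the contraction argument is a version of Hairer and Mattingly's proof of Harris' theorem [12]; see also Cañizo and Mischler [1].

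## 2. The minorization

Let $D_r=\{z\in\mathbb R^d:|z|\le r\}$, and let $\nu$ be the uniform probability measure on $D_1$.

**Lemma 2.** *Let $\Phi:\mathbb R^d\to\mathbb R^d$ be $L$-Lipschitz, and suppose that $|\Phi(z)-z|\le r-1$ on $D_r$ for some $r\ge1$. Then every Borel set $\Gamma\subset D_1$ satisfies*

$$
\lambda\big(D_r\cap\Phi^{-1}(\Gamma)\big)\ge L^{-d}\lambda(\Gamma).
$$

*Proof.* For $w\in\Gamma$, the continuous map $z\mapsto w+z-\Phi(z)$ sends $D_r$ into itself. By Brouwer's theorem it has a fixed point $z\in D_r$, and then $\Phi(z)=w$. Hence $\Gamma=\Phi(D_r\cap\Phi^{-1}(\Gamma))$, and the volume bound gives the claim. ∎

**Proposition 3.** *Assume (K) and (S). For every $\rho>0$ there is $\alpha\in(0,1]$ such that $P_1(x,\cdot)\ge\alpha\nu$ for all $|x|\le\rho$.*

*Proof.* **Step 1: split the noise.** The process $Z_t=\int_0^te^{(t-s)A}B\,dW_s$, $0\le t\le1$, is centred, Gaussian and continuous. The covariance of $Z_1$ is

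$$
Q=\int_0^1e^{sA}BB^*e^{sA^*}\,ds .
$$

If $\langle v,Qv\rangle=0$, then $B^*e^{sA^*}v=0$ on $[0,1]$. Differentiating repeatedly at $s=0$ shows that $v$ is orthogonal to the columns of every $A^kB$, so $v=0$ by (K). Thus $Q$ is invertible, and $Z_1$ has a continuous, strictly positive density $g$.

Define

$$
H_t=\mathbb E[Z_tZ_1^*]\,Q^{-1},\qquad Y_t=Z_t-H_tZ_1 .
$$

The matrix $H_t$ is deterministic and continuous in $t$, and $H_1=I$. The pair $(Y,Z_1)$ is jointly Gaussian, and $\mathbb E[Y_tZ_1^*]=0$ for all $t$. So the continuous process $Y$, the Ornstein–Uhlenbeck bridge, is independent of $Z_1$. Enlarging $\rho$ if necessary, we may assume that $\mathbb P(\|Y\|_\infty\le\rho)\ge\frac12$.

**Step 2: freeze the bridge.** For $x,z\in\mathbb R^d$ and $y\in C([0,1];\mathbb R^d)$, let $u=u^{x,y,z}$ be the continuous solution of

$$
u_t=e^{tA}x+y_t+H_tz+\int_0^te^{(t-s)A}F(u_s)\,ds,\qquad 0\le t\le1. \tag{3}
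$$

It exists and is unique by Picard iteration. Let $m\ge1$ bound $\|e^{tA}\|$ and $\|H_t\|$ on $[0,1]$. With $L=me^{m\operatorname{Lip}(F)}$, Grönwall's lemma gives

$$
\|u^{x,y,z}-u^{x',y',z'}\|_\infty\le L\big(|x-x'|+\|y-y'\|_\infty+|z-z'|\big). \tag{4}
$$

In particular, $\Phi_{x,y}(z):=u_1^{x,y,z}$ is jointly continuous in $(x,y,z)$ and $L$-Lipschitz in $z$. By variation of constants, the solution of (1) satisfies (3) with $y=Y$ and $z=Z_1$. Therefore

$$
X_1=\Phi_{x,Y}(Z_1). \tag{5}
$$

**Step 3: apply Lemma 2.** Put $\omega(s)=\max_{D_s}|F|$. By (S), $\omega(s)=o(s)$ as $s\to\infty$. Suppose that $|x|\le\rho$, $\|y\|_\infty\le\rho$ and $|z|\le r$. Take $t=1$ in (3), use $H_1=I$, and bound $\|u\|_\infty$ by (4). This gives

$$
|\Phi_{x,y}(z)-z|\le(m+1)\rho+m\,\omega\big(\|u^{0,0,0}\|_\infty+2L\rho+Lr\big).
$$

The right side does not depend on $x,y,z$, and it is $o(r)$. Fix $r$ so large that it is at most $r-1$. Then Lemma 2 applies to $\Phi_{x,y}$ whenever $|x|\le\rho$ and $\|y\|_\infty\le\rho$.

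Let $|x|\le\rho$ and let $\Gamma\subset D_1$ be Borel. By (5) and the independence of $Y$ and $Z_1$,

$$
P_1(x,\Gamma)=\mathbb E\int_{\Phi_{x,Y}^{-1}(\Gamma)}g(z)\,dz\ \ge\ \tfrac12\,\Big(\min_{D_r}g\Big)\,L^{-d}\,\lambda(\Gamma).
$$

This is the claim, with $\alpha=\frac12(\min_{D_r}g)L^{-d}\lambda(D_1)$. Taking $\Gamma=D_1$ shows that $\alpha\le1$. ∎

## 3. Proof of Theorem 1

**Lyapunov bound.** By (D), $V(x)=\langle x,Mx\rangle$, where $M=\int_0^\infty e^{sA^*}e^{sA}\,ds$ is positive definite and $A^*M+MA=-I$. Let $\mathcal L$ be the generator of (1), and put $\kappa=1/(2\|M\|)$. By (S), there is $b>0$ such that

$$
\mathcal LV(x)=-|x|^2+2\langle Mx,F(x)\rangle+\operatorname{tr}(B^*MB)\le-\tfrac12|x|^2+b\le-\kappa V(x)+b .
$$

Apply Itô's formula to $e^{\kappa t}V(X_t)$. The stochastic integral has mean zero, because $\mathbb E|X_t|^2$ is locally bounded for an equation with Lipschitz coefficients. With $K=b/\kappa$, we obtain

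$$
P_tV\le e^{-\kappa t}V+K\qquad(t\ge0). \tag{6}
$$

**Contraction.** Put $P=P_1$, $\gamma=e^{-\kappa}$ and $R=8K/(1-\gamma)$. The set $U=\{V\le R\}$ is bounded. By Proposition 3, there is $\alpha\in(0,1]$ such that

$$
\widetilde P(x,\cdot)=P(x,\cdot)-\alpha\mathbf 1_U(x)\,\nu
$$

is a nonnegative kernel. Its total mass is $1-\alpha\mathbf 1_U(x)$.

Let $\sigma$ be a signed measure of total mass zero whose variation $|\sigma|$ integrates $1+V$. Since $\sigma(U)=-\sigma(U^c)$, we have $\sigma P=\sigma\widetilde P-\alpha\,\sigma(U^c)\,\nu$. Using $|\sigma|(U^c)\le|\sigma|(V)/R$, we get

$$
|\sigma P|(1)\le|\sigma|(1)-\alpha|\sigma|(U)+\alpha|\sigma|(U^c)\le(1-\alpha)\,|\sigma|(1)+\frac{2\alpha}{R}\,|\sigma|(V). \tag{7}
$$

By (6),

$$
|\sigma P|(V)\le|\sigma|(PV)\le K\,|\sigma|(1)+\gamma\,|\sigma|(V). \tag{8}
$$

Set $\beta=\alpha/(2K)$, so that $2\alpha/R=\beta(1-\gamma)/2$, and define the norm $\|\sigma\|_\beta=|\sigma|(1+\beta V)$. Adding $\beta$ times (8) to (7) gives

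$$
\|\sigma P\|_\beta\le\theta\,\|\sigma\|_\beta,\qquad\theta=\max\Big\{1-\frac\alpha2,\ \frac{1+\gamma}2\Big\}<1. \tag{9}
$$

**Conclusion.** The probability measures that integrate $V$ form a complete metric space under the weighted total variation norm $\|\cdot\|_\beta$. Every $P_s$ maps this space into itself by (6), and $P$ is a strict contraction of it by (9). Let $\mu$ be the unique fixed point of $P$ in this space. For $s\ge0$ we have $(\mu P_s)P=(\mu P)P_s=\mu P_s$, so $\mu P_s=\mu$. Thus $\mu$ is invariant for (1), and $\mu(V)<\infty$.

Write $t=k+s$ with $k$ a nonnegative integer and $0\le s<1$. By (9) and (6),

$$
\|\delta_xP_t-\mu\|_\beta\le\theta^k\,\|\delta_xP_s-\mu\|_\beta\le\theta^{\,t-1}\Big(2+\beta\big(V(x)+K+\mu(V)\big)\Big).
$$

Since $1+V\le\max\{1,\beta^{-1}\}(1+\beta V)$, this proves (2) with $c=-\log\theta$.

Finally, let $\mu'$ be any invariant probability measure and $\Gamma$ any Borel set. By (2) and dominated convergence,

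$$
\mu'(\Gamma)=\int P_t(x,\Gamma)\,\mu'(dx)\longrightarrow\mu(\Gamma)\qquad(t\to\infty).
$$

Hence $\mu'=\mu$. ∎

## 4. Remarks on the hypotheses

These remarks are not needed for the proof.

**Condition (H) does not follow from the other hypotheses.** Choose a smooth $\varphi:\mathbb R\to\mathbb R$ that is constant on $[0,\frac23]$ and satisfies $\varphi(s+1)=\varphi(s)+1$. Put $\psi(s)=\varphi(s+\frac12)$. Every real number has a neighbourhood on which $\varphi$ or $\psi$ is constant. Take $d=3$, $n=1$ and

$$
A=\begin{pmatrix}-1&0&0\\1&-2&0\\1&0&-3\end{pmatrix},\qquad B=e_1,\qquad F(x)=\begin{pmatrix}0\\\varphi(x_1)-x_1\\\psi(x_1)-x_1\end{pmatrix}.
$$

Condition (D) holds, and (K) holds because $\det(B,AB,A^2B)=-1$. The map $F$ is a smooth periodic function of $x_1$, hence bounded and Lipschitz. So (G) holds and Theorem 1 applies.

The drift is

$$
G(x)=\big(-x_1,\ \varphi(x_1)-2x_2,\ \psi(x_1)-3x_3\big).
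$$

Consider an open set on which $\varphi(x_1)$ is constant, and a smooth vector field $N$ whose second component $N_2$ vanishes there. On that set,

$$
[e_1,N]_2=\partial_1N_2=0,\qquad [G,N]_2=G\cdot\nabla N_2+2N_2=0 .
$$

By induction, $e_1$ and all iterated brackets of $e_1$ and $G$ have zero second component there. The same argument applies to the third component where $\psi(x_1)$ is constant. Therefore (H) fails at every point of $\mathbb R^3$.

**Condition (S) cannot be weakened to $F(x)=O(|x|)$.** For $F(x)=-Ax$, the solution is $x+BW_t$. Since $B\neq0$ by (K), this process has no invariant probability measure.

## References

1. J. A. Cañizo and S. Mischler, *Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups*, J. Funct. Anal. 284 (2023). arXiv:2110.09650.
2. Y. Cheng, *Minorization and exponential ergodicity for degenerate diffusions with countable switching*, arXiv:2610.27680 (2026).
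3. W. Cooperman, G. Iyer and S. Son, *A Harris theorem for enhanced dissipation, and an example of Pierrehumbert*, arXiv:2403.19858 (2024).
4. N. Cuneo, J.-P. Eckmann, M. Hairer and L. Rey-Bellet, *Non-equilibrium steady states for networks of oscillators*, Electron. J. Probab. 23 (2018), no. 55.
5. J. P. Dauer, *Nonlinear perturbations of quasi-linear control systems*, J. Math. Anal. Appl. 54 (1976), 717–725.
6. L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.
7. B. Goldys and B. Maslowski, *Lower estimates of transition densities and bounds on exponential ergodicity for stochastic PDE's*, Ann. Probab. 34 (2006). arXiv:math/0402307.
8. D. L. Lukes, *Global controllability of nonlinear systems*, SIAM J. Control 10 (1972), 112–126; erratum, 11 (1973), 186.
9. V. Nersesyan and R. Raquépas, *Exponential mixing under controllability conditions for SDEs driven by a degenerate Poisson noise*, Stochastic Process. Appl. 138 (2021). arXiv:1903.08089.
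10. R. Raquépas, *A note on Harris' ergodic theorem, controllability and perturbations of harmonic networks*, Ann. Henri Poincaré 20 (2019). arXiv:1801.05375.
11. A. Shirikyan, *Controllability implies mixing I. Convergence in the total variation metric*, Russian Math. Surveys 72 (2017). arXiv:1803.01892.
12. M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, in Seminar on Stochastic Analysis, Random Fields and Applications VI, Progr. Probab. 63, Birkhäuser, 2011, 109–117. arXiv:0810.2777.
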